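# Nonergodicity of Coulombic and Gravitational Periodic Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the ergodic properties of one-dimensional systems of $N$ parallel sheets with periodic boundary conditions. For $N=3$, simulations by Kumar and Miller showed no sign of global chaos. We prove that both the Coulombic and the gravitational 3-body systems are nonergodic at every energy above the ground state. We also prove that, for every $N\ge4$, the Coulombic system is nonergodic at all energies, with at most finitely many exceptions. The $N$-body result rests on an exact periodic orbit in which one fast sheet runs through a lattice formed by the others. A single scalar function determines the energy, the multipliers and the twist matrix of this orbit, so the hypotheses of the KAM theorem can be verified for all $N$ at once. At arbitrarily high energies there is therefore a positive probability that a fast sheet is never stopped by the plasma.

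---

Sheet models are among the few many-body systems with long-range forces whose motion can be followed exactly, and they have long been used to test the assumptions of statistical mechanics [1–3]. The most basic assumption is ergodicity. Simulation cannot settle it, since an orbit that looks regular may eventually escape, and a small regular region may never be sampled.

Exact equations of motion for the spatially periodic gravitational and Coulombic models are given in [4,5]. Kumar and Miller [6] computed Poincaré sections of both 3-body systems and found stable regions at the energies they examined. For $5\le N\le20$ they found that the Lyapunov spectra depend less on the initial state as $N$ grows, which they read as an approach to ergodic-like behavior [7]. The closest rigorous work known to us is that of Rom-Kedar and Turaev [8], who disproved ergodicity for $N$ repelling particles by constructing KAM-stable choreographies. Their high-energy theorems concern smooth potentials in containers of dimension at least two, and assume nondegeneracy conditions. Rink [9] verified such conditions for periodic Fermi–Pasta–Ulam chains near equilibrium. Neither result applies to sheets, whose forces jump at each crossing. Can the periodic system become ergodic once its energy or its population is large enough? Like [3,8], we approach this question through stable periodic orbits.

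We consider $N\ge3$ identical sheets on a ring of circumference $2L$, with Hamiltonian [4–7]

$$
\mathcal H=\sum_i\frac{p_i^2}{2m}+\kappa\sum_{i<j}\left(\frac{(x_j-x_i)^2}{2L}-|x_j-x_i|\right). \tag{1}
$$

Here $\kappa>0$ for the Coulombic system and $\kappa<0$ for the gravitational one. We set the total momentum to zero and identify states that differ by a translation or a relabeling. Ergodicity refers to the microcanonical measure on an energy surface of this reduced system. If it fails there, it also fails for labeled sheets.

We measure length in units of $2L/N$ and time in units of $(mL/|\kappa|N)^{1/2}$. Number the sheets modulo $N$ in their order around the ring, and let $\xi_j$ be the displacement of the $j$th sheet from a unit lattice with the same center of mass. Completing the square in Eq. (1) gives the familiar form [1,4,5]

$$
\ddot\xi_j=\mp\xi_j,\qquad \sum_j\xi_j=0,\qquad \xi_j-\xi_{j+1}\le1,\qquad E=\frac12\sum_j\left(\dot\xi_j^2\pm\xi_j^2\right), \tag{2}
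$$

where $\mathcal H=(4|\kappa|L/N)\,[E\mp N(N^2-1)/24]$ and the upper signs are Coulombic. A crossing occurs when $\xi_j-\xi_{j+1}=1$, and in this numbering it exchanges the two velocities. We shall prove two statements.

**(I)** *For every $N\ge4$, the Coulombic system is nonergodic for all $0<E<E_N=\frac N8\csc^2\frac\pi N$, and for all but finitely many $E\ge E_N$. At the latter energies a set of positive measure is filled by invariant $(N-1)$-tori. On these tori one sheet moves forever in one direction, while all the others move in the opposite direction and never cross one another.*

**(II)** *For $N=3$, the Coulombic system is nonergodic for every $E>0$ and the gravitational system for every $E>-1$. These are all the energies above the respective ground states.*

We use the KAM theorem in the following form [10,11]. Let a real-analytic symplectic map in dimension $2d$ have a fixed point with multipliers $e^{\pm i\theta_k}$, $1\le k\le d$, with $\theta_k$ real. Call it *nonresonant* if $\mathbf n\cdot\theta\notin2\pi\mathbb Z$ for all integer vectors with $0<|\mathbf n|=\sum|n_k|\le4$. There are then canonical polar coordinates $(r_k,\psi_k)$ in which the map agrees, up to a displacement $O(r^4)$, with the Birkhoff normal form

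$$
R:\ \psi_k\mapsto\psi_k+\bar\theta_k,\qquad \bar\theta_k=\theta_k+\sum_l b_{kl}r_l^2 . \tag{3}
$$

If the twist matrix $b$ is invertible, every neighborhood of the fixed point contains a set of positive measure made of invariant $d$-tori. For a Poincaré map at fixed energy, these tori sweep out invariant sets of positive but arbitrarily small microcanonical measure. This excludes ergodicity.

We begin with the Coulombic system, for which $z_j=\xi_j+i\dot\xi_j$ obeys $\dot z_j=-iz_j$ between crossings. On the open set where $|z_j-z_{j+1}|<1$ for all $j$, no crossing ever occurs and the flow is a rigid rotation. Thin tubes around its orbits are invariant. The wave $z_j=\sqrt{2E/N}\,e^{2\pi ij/N}$ lies in this set when $E<E_N$, which proves the first part of (I).

For higher energies, put $M=N-1$. As a section we take the states of energy $E$ in which sheet 0 is about to cross sheet 1, so that $\operatorname{Re}(z_0-z_1)=1$. The section has dimension $2(M-1)$. Suppose that the next crossing, a time $T$ later, is between sheets 1 and 2. Lowering all labels by one gives a symplectic Poincaré map $F:z\mapsto z'$, with

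$$
e^{iT}z_0'=z_0-1,\qquad e^{iT}z_M'=z_1+1,\qquad e^{iT}z_k'=z_{k+1}\quad(1\le k<M). \tag{4}
$$

Its properties will be expressed through the function

$$
U(\nu)=\frac12\left(\cot\frac\nu2+\cot\frac{M\nu}2\right), \tag{5}
$$

which satisfies

$$
\frac1{1-e^{i\nu}}+\frac1{1-e^{iM\nu}}=1+iU(\nu),\qquad
\frac1{|1-e^{i\nu}|^2}+\frac M{|1-e^{iM\nu}|^2}=-U'(\nu). \tag{6}
$$

For each $0<\tau<\pi/M$, Eq. (4) has the fixed point

$$
T=\tau,\qquad z_0=\frac1{1-e^{i\tau}},\qquad z_k=-\frac{e^{i(k-1)\tau}}{1-e^{iM\tau}}\quad(1\le k\le M). \tag{7}
$$

It satisfies $\sum z_k=0$ and $z_0-z_1=1+iU(\tau)$. Since $U(\tau)>0$, the crossing is transversal.

No other crossing intervenes. For $1\le k<M$ we have $|z_k-z_{k+1}|=\sin(\tau/2)/\sin(M\tau/2)<1$. For each of the two remaining pairs, the difference of displacements is $\cos t-U(\tau)\sin t<1$, where $t\in(0,\tau]$ is the time to, or since, its crossing. Thus Eq. (7) is a true periodic orbit and $F$ is analytic near it.

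Following Eq. (7) backward for a time $\tau$ shows that $\dot\xi_0>0$ and $\dot\xi_k<0$ for $k\ne0$ throughout the flight. Any orbit that stays nearby therefore behaves as described in (I). The energy is

$$
E(\tau)=-\frac12U'(\tau)=\frac18\left(\csc^2\frac\tau2+M\csc^2\frac{M\tau}2\right), \tag{8}
$$

which decreases from $+\infty$ as $\tau$ increases. For $N\ge4$ we have $N^3-4M^2\ge7N>2\pi^2N/3$. Together with $t^{-2}+\frac13<\csc^2t<t^{-2}+1$ on $(0,\pi/2]$, this gives

$$
8E(\pi/M)<\frac{4M^2}{\pi^2}+N<\frac{N^3}{\pi^2}+\frac N3<8E_N. \tag{9}
$$

Hence the energies $E\ge E_N$ correspond to an interval $0<\tau\le\tau_N$ with $\tau_N<\pi/M$.

To find the multipliers, let $t_j$ be the crossing times of a nearby orbit and $z^{(j)}$ its points on the section. Put $w_j=e^{it_j}$, $f_j=w_jz_0^{(j)}$ and $s_j=w_jz_1^{(j)}$. Then $w_jz_k^{(j)}=s_{j+k-1}$ for $1\le k\le M$, and the dynamics becomes

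$$
f_{j+1}=f_j-w_j,\qquad s_{j+M}=s_j+w_j,\qquad \operatorname{Re}\left[w_j^*(f_j-s_j)\right]=1. \tag{10}
$$

The first two equations are linear. A harmonic $e^{ij\nu}$ of $w_j$ enters $f_j$ with the factor $1/(1-e^{i\nu})$ and $s_j$ with the factor $-1/(1-e^{iM\nu})$. It thus enters $f_j-s_j$ with the factor $1+iU(\nu)$, and it automatically respects the constraint $f_j+s_j+\dots+s_{j+M-1}=0$. Define

$$
P(\tau,\theta)=U(\tau+\theta)+U(\tau-\theta)-2U(\tau),\qquad D(\tau,\theta)=U(\tau+\theta)-U(\tau-\theta). \tag{11}
$$

For a perturbation $\delta t_j=\operatorname{Re}(a e^{ij\theta})$ of $t_j=j\tau$, the linearized crossing condition is $P(\tau,\theta)=0$. If $e^{i\theta}\ne1$, the variation of the energy vanishes, because it is both constant in $j$ and a harmonic of frequency $\theta$. The variation $\delta t_{j+1}-\delta t_j$ of $T$ does not vanish. Each such root of $P$ therefore gives multipliers $e^{\pm i\theta}$ of $F$, with eigenvectors on which $dT\neq0$.

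The addition formula for the cotangent gives

$$
P=\frac1{G_1}+\frac1{G_M},\qquad G_p=\tan\frac{p\tau}2\left(\frac{\sin^2(p\tau/2)}{\sin^2(p\theta/2)}-1\right). \tag{12}
$$

Let $\theta=2\pi k/M+\eta$ with $1\le k<M$ and $0<\eta\le\tau$. Then $\tau<\theta<2\pi-\tau$, so $G_1$ is negative and bounded. Meanwhile $G_M$ falls from $+\infty$ to $0$ as $\eta$ runs from $0$ to $\tau$. So $G_1+G_M$, and with it $P$, has a root

$$
\theta_k=\frac{2\pi k}M+\eta_k,\qquad 0<\eta_k<\tau,\qquad k=1,\dots,M-1. \tag{13}
$$

Since $\tau<\pi/M$, the $2(M-1)$ numbers $e^{\pm i\theta_k}$ are distinct, and they exhaust the multipliers. *The orbit is linearly stable for every $N$ and every $0<\tau<\pi/M$.* The multipliers are simple, so each $\theta_k$ is analytic in $\tau$.

We next compute the twist matrix, by a discrete version of Whitham's averaged Lagrangian [12]. Call $\tau$ *admissible* if the fixed point is nonresonant, if $M(\tau+\mathbf n\cdot\theta)\notin2\pi\mathbb Z$ for $|\mathbf n|\le3$, and if $P(\tau,\mathbf n\cdot\theta)\ne0$ for $|\mathbf n|=2$. Fix such a $\tau$. Nonresonance allows us to solve, degree by degree,

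$$
T=\bar\tau+\chi\circ R-\chi+O(r^4). \tag{14}
$$

Here $\bar\tau-\tau$ is linear in the $r_l^2$, and $\chi$ is a real cubic polynomial in the Cartesian normal-form coordinates with zero angular mean. Let $a_k$ be the coefficient of $e^{i\psi_k}$ in $\chi$, and put $A_k=|a_k|^2$. Then $a_k=\gamma_kr_k+O(r^3)$, and $\gamma_k\ne0$ because $dT$ does not vanish on the eigenvectors.

The functions $w=e^{i\chi}$, $f=wz_0$ and $s=wz_1$ satisfy $e^{i\bar\tau}f\circ R=f-w$ and $e^{iM\bar\tau}s\circ R^M=s+w$ up to $O(r^4)$. Their harmonics $e^{i\mathbf n\cdot\psi}$ with $|\mathbf n|\ge4$ contribute only $O(r^4)$. Let $\mathsf U$ multiply the harmonic $\mathbf n$ by $U(\bar\tau+\mathbf n\cdot\bar\theta)$ if $|\mathbf n|\le3$, and by $U(\bar\tau)$ otherwise. By Eq. (6), the crossing condition reads

$$
\operatorname{Im}(w^*\mathsf Uw)=O(r^4). \tag{15}
$$

The left side is half the variational derivative, with respect to $\chi$, of the angular average $\mathcal L=\langle w^*\mathsf Uw\rangle$, taken at fixed $\bar\tau$ and $\bar\theta$. Write $\mathsf U=U(\bar\tau)+(\mathsf P+\mathsf D)/2$, where $\mathsf P$ and $\mathsf D$ are the even and odd multipliers of Eq. (11). Expanding $w=\cos\chi+i\sin\chi$ gives

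$$
\mathcal L=U(\bar\tau)+\frac12\langle\chi\,\mathsf P\chi\rangle-\frac i2\langle\chi^2\,\mathsf D\chi\rangle+\frac18\langle\chi^2\,\mathsf P\chi^2\rangle-\frac16\langle\chi^3\,\mathsf P\chi\rangle+O(\chi^5). \tag{16}
$$

Since $P(\bar\tau,\bar\theta_k)=O(r^2)$, the last displayed term affects the first harmonics of Eq. (15) only at order $r^4$. The third harmonics of $\chi$ do not affect them at lower order either.

It remains to eliminate the second harmonics. We suppress the argument $\tau$. Consider a second harmonic of frequency $\nu=\theta_k\pm\theta_l$, with coefficient $\chi_\nu$ in $\chi$. To leading order its coefficient $\sigma$ in $\chi^2$ satisfies $|\sigma|^2=4A_kA_l$ for $k\ne l$, and $|\sigma|^2=A_k^2$ for $\nu=2\theta_k$. Together with its conjugate, this harmonic contributes

$$
P(\nu)\left(|\chi_\nu|^2+\tfrac14|\sigma|^2\right)+\left[D(\theta_k)\pm D(\theta_l)-D(\nu)\right]\operatorname{Im}(\sigma\chi_\nu^*)
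$$

to the quartic part of $\mathcal L$. Equation (15) makes this expression stationary in $\chi_\nu$. Its stationary value is $\frac14|\sigma|^2\,\Gamma(\theta_k,\pm\theta_l)$, where

$$
\Gamma(\theta,\theta')=P(\theta+\theta')-\frac{[D(\theta)+D(\theta')-D(\theta+\theta')]^2}{P(\theta+\theta')}. \tag{17}
$$

The reduced Lagrangian is therefore $U(\bar\tau)+\sum_kP(\bar\tau,\bar\theta_k)A_k+\frac12\sum_{k,l}Q_{kl}A_kA_l$, with

$$
Q_{kl}=\Gamma(\theta_k,\theta_l)+\Gamma(\theta_k,-\theta_l)\quad(k\ne l),\qquad Q_{kk}=\tfrac12\Gamma(\theta_k,\theta_k). \tag{18}
$$

Stationarity in $a_k$ gives $P(\bar\tau,\bar\theta_k)+\sum_lQ_{kl}A_l=0$ through order $r^2$.

The shift $\bar\tau-\tau$ is fixed by the energy. Let subscripts on $P$ denote partial derivatives. Parseval's identity and Eq. (6) give, through order $r^2$,

$$
2E=\langle|f|^2\rangle+M\langle|s|^2\rangle=-U'(\bar\tau)-\sum_lP_\tau(\theta_l)A_l .
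$$

Comparison with Eq. (8) yields $\bar\tau-\tau=-\sum_lP_\tau(\theta_l)A_l/U''(\tau)$, where $U''(\tau)>0$. Substituting this into the stationarity condition, we obtain the exact relation

$$
P_\theta(\theta_k)\,b_{kl}=-B_{kl}\,|\gamma_l|^2,\qquad B_{kl}=Q_{kl}-\frac{P_\tau(\theta_k)P_\tau(\theta_l)}{U''(\tau)}. \tag{19}
$$

Thus the KAM theorem applies at every admissible $\tau$ for which $\det B\ne0$.

We now verify these conditions for all sufficiently small $\tau$ at fixed $N$, starting with nonresonance. Put $\rho=\sqrt{M/N}$ and $q_k=\cot(\pi k/M)$. The equation $G_1+G_M=0$ can be written

$$
\sin^2\frac{M\eta_k}2=\frac{\tan\frac{M\tau}2\,\sin^2\frac{M\tau}2}{\tan\frac\tau2+\tan\frac{M\tau}2-\tan\frac\tau2\,\sin^2\frac\tau2\,\csc^2\frac{\theta_k}2}.
$$

Hence $\eta_k=\eta_*+(\rho\tau^3/8N)\csc^2(\theta_k/2)+O(\tau^5)$, where $\eta_*=\rho\tau+O(\tau^3)$ does not depend on $k$. Expanding the cosecant gives

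$$
\eta_k=\eta_*+\frac{\rho\tau^3}{8N}\left[1+q_k^2-\rho\tau\,(q_k+q_k^3)\right]+O(\tau^5). \tag{20}
$$

Suppose that a resonance with $0<|\mathbf n|\le4$ holds along a sequence $\tau\to0$. The orders $\tau^0$ and $\tau^1$ require $\sum kn_k\equiv0\pmod M$ and $\sum n_k=0$. The resonance must then involve $\theta_a+\theta_b-\theta_c-\theta_d$, with $a+b\equiv c+d\pmod M$ and with $\{a,b\}$ disjoint from $\{c,d\}$. Put $S=q_a+q_b$ and $S'=q_c+q_d$. The orders $\tau^3$ and $\tau^4$ require

$$
q_a^2+q_b^2=q_c^2+q_d^2=:Y,\qquad S\,(1+Y-q_aq_b)=S'\,(1+Y-q_cq_d).
$$

Both parentheses are positive, so $S$ and $S'$ either both vanish or have the same sign. In the second case, equating $\cot[\pi(a+b)/M]$ and $\cot[\pi(c+d)/M]$ gives

$$
S-\frac{Y+2}{S}=S'-\frac{Y+2}{S'} .
$$

The function on the left is strictly increasing on each half-line. So $S=S'$ in both cases. Equal sums and equal sums of squares force $\{q_a,q_b\}=\{q_c,q_d\}$, which is a contradiction. The fixed point is therefore nonresonant for small $\tau$.

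The second condition for admissibility also holds for small $\tau$. Indeed, $M(\tau+\mathbf n\cdot\theta)$ equals $M\tau(1+\rho\sum n_k)+O(\tau^3)$ modulo $2\pi$, and $\frac12<\rho<1$.

To evaluate $B$, let $\nu=2\pi k/M+y\tau+o(\tau)$ with $y\ne\pm1$. Set $N_k=N$ if $M$ divides $k$, and $N_k=1$ otherwise. As $\tau\to0$, Eq. (5) gives $M\tau\,U(\tau+\nu)\to N_k/(1+y)$, and so

$$
M\tau P(\nu)\to\frac{2N_k}{1-y^2}-2N,\qquad M\tau D(\nu)\to-\frac{2N_ky}{1-y^2}. \tag{21}
$$

Since $1-\rho^2=1/N$, we have $M\tau D(\theta_k)\to-2N\rho$. Differences $\theta_k-\theta_l$ with $k\ne l$ have $y=0$, and sums $\theta_k+\theta_l$ have $y=2\rho$. In both cases the limit of $M\tau P$ is nonzero, so all small $\tau$ are admissible. Equation (17) gives

$$
\tau\,\Gamma(\theta_k,-\theta_l)\to-2\quad(k\ne l),\qquad
\tau\,\Gamma(\theta_k,\theta_l)\to\frac2M\left[N_{k+l}-N(1-4\rho^2)\right]=6+2\delta_{k+l,M}.
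$$

In the same way, $M\tau^3U''(\tau)\to2N$ and

$$
M\tau^2P_\tau(\theta_k)\to2N-(1+\rho)^{-2}-(1-\rho)^{-2}=-4NM.
$$

Collecting these limits, we find

$$
\tau B_{kl}\to\lambda+2\delta_{k+l,M}-\delta_{kl}-\delta_{kl}\,\delta_{2k,M},\qquad \lambda=4-8NM. \tag{22}
$$

This matrix is invertible. Let $v$ be a null vector and $\bar v=\sum v_k$. For $k\ne M/2$, rows $k$ and $M-k$ give $v_k=-\lambda\bar v$. If $M$ is odd, summation gives $[1+(M-1)\lambda]\bar v=0$. If $M$ is even, row $M/2$ gives $\lambda\bar v=0$. In either case $\bar v=0$, and then $v=0$.

We can now leave the small-$\tau$ regime. Admissibility and the condition $\det B\ne0$ can fail only at the zeros or poles of finitely many functions that are meromorphic on $0<\tau<\pi/M$. We have shown that none of these functions has a zero or a pole at sufficiently small $\tau>0$. None vanishes identically, so together they have finitely many zeros and poles in $(0,\tau_N]$. In view of Eq. (9), this completes the proof of (I).

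For three charged sheets the exceptional energies can be removed. Here $E=\frac14|z_0-z_1|^2+\frac34|z_2|^2$. Both moduli are preserved between crossings and at crossings of sheets 0 and 1. The other two differences of displacements are $-\frac12(\xi_0-\xi_1)\pm\frac32\xi_2$, so no other crossing occurs if $|z_0-z_1|+3|z_2|<2$. For $0<E<1$ and small $\delta$, the set $|z_2|<\delta$ is therefore invariant, and it has small positive measure.

For $E\ge1$ we use the orbit (7) with $M=2$. With $c=\cos\tau$, its energy is $(2+c)/(4\sin^2\tau)$, so the range $\frac12<c<1$ covers these energies. Equation (11) becomes

$$
P(\tau,\theta)=\frac{(1-\cos\theta)\left[(1+2c)\cos\theta+c(c+2)\right]}{\sin\tau\,(\cos^2\theta-c^2)}. \tag{23}
$$

Hence $\cos\theta_1=-c(c+2)/(1+2c)$. This lies in $(-1,-\frac58)$, so the fixed point is nonresonant. At a root of $P$, Eq. (17) factors as

$$
\Gamma(\theta,\theta)=\frac{4P(\tau+\theta,\theta)\,P(\tau-\theta,\theta)}{P(\tau,2\theta)}.
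$$

With $W=1+4c+c^2$, substitution gives

$$
\Gamma(\theta_1,\theta_1)=\frac{2W(4c^3+3c^2-1)}{c^2\sin\tau\,(4c^3+6c^2-1)},\qquad
P_\tau(\theta_1)=-\frac{2W(1+c+c^2)}{3c^2\sin^2\tau},\qquad U''=\frac W{2\sin^3\tau},
$$

and therefore

$$
B=\frac W{c^2\sin\tau}\left[\frac{4c^3+3c^2-1}{4c^3+6c^2-1}-\frac89\left(c+1+\frac1c\right)^2\right]. \tag{24}
$$

The first term in the bracket is less than 1 and the subtracted term is at least 8, so $B<0$. Any inadmissible values of $\tau$ in this range are isolated. The quantities $b$, $|\gamma_1|$ and $P_\theta$ are continuous there and $\gamma_1\ne0$, so Eq. (19) extends to them. The twist thus never vanishes, which proves the Coulombic part of (II).

The gravitational 3-body system requires different orbits. The gaps $y_j=1-\xi_j+\xi_{j+1}$ add up to 3 and obey $\ddot y_j=y_j-1$. When a gap closes at speed $u$, its velocity reverses and the velocity of each other gap decreases by $u$. At low energy we continue the period-one orbit of the wedge billiard [13]. Now let $c=\cosh\tau$ with $1<c<\frac32$, and for $0\le t\le\tau$ set

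$$
y_0(t)=1-\cosh t+u\sinh t,\qquad y_1(t)=y_0(\tau-t),\qquad u=\frac{2\sinh\tau}{2c-1}. \tag{25}
$$

The gap $y_0$ increases from $0$ to $3(c-1)/(2c-1)<\frac32$, so $y_2$ never closes. Since $\dot y_0(\tau)=u/2$, the crossing at $t=\tau$ restores the initial state with $y_0$ and $y_1$ interchanged. We thus have a fixed point of the crossing-to-crossing map composed with this mirror symmetry. The square of that map is an ordinary return map, so it suffices to apply the KAM theorem to it.

On a nearby orbit, let $u_j$ be the closing speed at the $j$th crossing and put $h_j=u_j^2$. At that moment let the other of the two gaps $y_0,y_1$ equal $1-g$, with velocity $q+u_j/2$ just before the crossing and $q-u_j/2$ just after. The quantity $\dot y^2-(1-y)^2$ is conserved for each gap between crossings. This and Eq. (2) give

$$
h_{j\mp1}-1=(q\pm u_j/2)^2-g^2,\qquad 3E=\tfrac34h_j+q^2-1-g-g^2. \tag{26}
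$$

The orbit (25) has $q=0$ and $g=(2-c)/(2c-1)$. Its energy is $E=(c-2)/(2c-1)^2$, which covers $-1<E<-\frac18$. With $\Sigma_j=\frac12(h_{j+1}+h_{j-1})$ and $\Delta_j=\frac12(h_{j+1}-h_{j-1})$, elimination of $q$ and $g$ leaves

$$
\Sigma_j-1-\frac{h_j}4-\frac{\Delta_j^2}{h_j}+\left(\Sigma_j+\frac{h_j}2-2-3E\right)^2=0, \tag{27}
$$

where the last parenthesis equals $g$, and $q=-\Delta_j/u_j$.

Put $x=(2c-3)/4$ and $\mu=x+\frac12$. The linearization of Eq. (27) is $\frac3{4\mu}(\delta\Sigma_j-x\,\delta h_j)=0$. The equation can therefore be solved for $h_{j+1}$, and two consecutive values of $h$ serve as coordinates on the section. The multipliers satisfy $\cos\theta=x\in(-\frac14,0)$, so the fixed point is elliptic and nonresonant.

By Eq. (3), the twist is nonzero exactly when the frequency shifts at second order in the amplitude. We insert

$$
h_j=u^2+a\cos j\bar\theta+a^2\left(C_0+C_2\cos2j\bar\theta\right)+O(a^3)
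$$

into Eq. (27), and write $\zeta=\sin^2\theta/(u\mu)^2=4(1-x^2)/(c^2-1)$, which exceeds 3. The terms of order $a^2$ give

$$
C_0=\frac{2\mu^3(\zeta-1)}{3(1-x)},\qquad C_2=\frac{\mu^2(\zeta+1)}{3(1-x)}.
$$

The first harmonic at order $a^3$ gives, as $a\to0$,

$$
\frac3{4\mu}\,\frac{x-\cos\bar\theta}{a^2}\to3\mu C_0+\mu^2\left[2x(1-\zeta)-1\right]C_2+\frac{\mu^2\zeta}{4u^2}>\frac{\mu^4(5\zeta-7)}{3(1-x)}>0, \tag{28}
$$

where we used $x(1-\zeta)>0$. The KAM theorem therefore applies throughout $-1<E<-\frac18$.

For $E\ge-\frac18$ we let two sheets form a tight pair while the third circles the ring. Let $y$ be the separation of the pair and $X$ the position of the third sheet relative to its midpoint. Then

$$
\begin{aligned}
\ddot y&=y-1, & \ddot X&=X-\tfrac32 &&\text{for } y/2<X<3-y/2,\\
\ddot y&=y-2, & \ddot X&=X &&\text{for } |X|<y/2 .
\end{aligned} \tag{29}
$$

Put $v^2=\dot y^2+2y-y^2$. In the first region $v$ is constant and $E=\frac14(v^2-1)+\frac13[\dot X^2-(X-\frac32)^2]$. In the second region $d(v^2)/dt=-2\dot y$.

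In the limit of a collapsed pair, the third sheet passes it at speed $V=\sqrt{3(E+1)}>\frac32$. It completes a lap in a time $T_0$ given by $\tanh(T_0/2)=3/(2V)$. Since $V^2\ge\frac{21}8$, we have $\tanh^2(T_0/2)\le\frac67$, so $e^{T_0}<28$ and $T_0<4$. Consequently

$$
0<K:=\frac{T_0}{2V}<\frac43 . \tag{30}
$$

In the first region write $y=1-\cosh(\beta\psi)/\cosh\beta$, where $\tanh\beta=v$. The phase $\psi\in[-1,1]$ advances at the rate $1/\beta$, modulo 2. For a large integer $n$, put $\varepsilon=T_0/(2n)$ and define $p$ by $\beta=T_0/(2n+p)$. We use $(\psi,p)$, near $(0,0)$, as coordinates at the instants when the third sheet leaves the pair. Along these orbits

$$
y=\tfrac12\varepsilon^2(1-\psi^2)+O(\varepsilon^3),\qquad \dot y=-\varepsilon\psi+O(\varepsilon^2).
$$

Because $V>\frac32$, the velocity $\dot X$ stays bounded away from zero, and the third sheet crosses each member of the pair once per lap.

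The flight outside the pair lasts $T_0+O(\varepsilon^2)$ and adds $2n+p+O(\varepsilon)$ to $\psi$. The passage through the pair then lasts $y/V+O(\varepsilon^3)$. It changes $\psi$ by $O(\varepsilon)$ and adds $\varepsilon^3\psi(1-\psi^2)/V+O(\varepsilon^4)$ to $v^2$. It thus adds $\varepsilon^2\psi(1-\psi^2)/(2V)+O(\varepsilon^3)$ to $\beta$. The return map at energy $E$ is therefore

$$
\psi'=\psi+p+O(\varepsilon),\qquad p'=p-K\psi'(1-\psi'^2)+O(\varepsilon). \tag{31}
$$

This map is analytic in $(\psi,p,\varepsilon)$, including at $\varepsilon=0$. To see this, note that once the $n$ full cycles of $\psi$ are subtracted, $n$ enters only through $\beta=\varepsilon/(1+\varepsilon p/T_0)$. Write the two durations as $T_0+\varepsilon^2t_1$ and $\varepsilon^2t_2$, and divide the two crossing conditions by $\varepsilon^2$. They become analytic equations whose derivatives in $t_1$ and $t_2$, respectively, equal $V$ at $\varepsilon=0$, so the implicit function theorem applies. The estimates above show that the remaining divisions by powers of $\varepsilon$ leave only removable singularities.

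At $\varepsilon=0$, Eq. (31) is the recurrence $\psi_{j+1}-2\psi_j+\psi_{j-1}=-K\psi_j+K\psi_j^3$. By Eq. (30), its fixed point at the origin has $\cos\theta=1-K/2\in(\frac13,1)$ and is nonresonant. Oscillations of amplitude $a$ have $2\cos\bar\theta=2-K+\frac34Ka^2$ to second order, so the twist is nonzero. Ellipticity, nonresonance and nonzero twist are open conditions on the third-order Taylor polynomial of an area-preserving map. For all large $n$, the exact return map therefore has a fixed point to which the KAM theorem applies. This completes the proof of (II).

The absence of global chaos observed in [6] thus holds for both 3-body systems at every energy. In the Coulombic system it persists for any number of sheets and at arbitrarily high energy. Dawson found that a fast sheet in an extended plasma is slowed by the wake it excites [1]. On a ring the sheet meets its own wake, and statement (I) shows that it can then avoid slowing down forever, for a set of initial states of positive measure.

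We have not estimated how that measure depends on $N$. It may be very small, so our results are compatible with the ergodic-like behavior reported in [7]. The finitely many energies omitted in (I) are those at which our verification of the KAM hypotheses may fail, and we have no indication that the system is ergodic there. These energies, and the periodic gravitational system with $N\ge4$, are not settled here.

---

[1] J. Dawson, Phys. Fluids **5**, 445 (1962).

[2] G. B. Rybicki, Astrophys. Space Sci. **14**, 56 (1971).

[3] C. J. Reidl and B. N. Miller, Phys. Rev. E **48**, 4250 (1993).

[4] B. N. Miller and J.-L. Rouet, Phys. Rev. E **82**, 066203 (2010).

[5] P. Kumar and B. N. Miller, Phys. Rev. E **90**, 062918 (2014).

[6] P. Kumar and B. N. Miller, *Dynamics of Coulombic and gravitational periodic systems*, arXiv:1602.06596.

[7] P. Kumar and B. N. Miller, *Lyapunov spectra of Coulombic and gravitational periodic systems*, arXiv:1605.05780.

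[8] V. Rom-Kedar and D. Turaev, *Stable motions of high energy particles interacting via a repelling potential*, arXiv:2208.14993.

[9] B. Rink, Commun. Math. Phys. **218**, 665 (2001).

[10] V. I. Arnold, *Mathematical Methods of Classical Mechanics*, 2nd ed. (Springer, 1989), Appendices 7 and 8.

[11] V. I. Arnold, V. V. Kozlov, and A. I. Neishtadt, *Mathematical Aspects of Classical and Celestial Mechanics*, 3rd ed. (Springer, 2006), Sec. 6.3.

[12] G. B. Whitham, *Linear and Nonlinear Waves* (Wiley, 1974), Chap. 14.

[13] H. E. Lehtihet and B. N. Miller, Physica D **21**, 93 (1986).
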